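\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FI}{\mathsf{FI}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PHP}{\mathrm{PHP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\SG}{\mathfrak S}
\newcommand{\OO}{\mathcal O}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}

\title{On the Nullstellensatz degree of the pigeonhole principle}
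\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Nullstellensatz degree of the pigeonhole principle over every field. For $n$ holes, this degree was known to lie between $n/2+1$ and $n+1$. We show that in a fixed characteristic $p$ it is $n/2+O(\log n)$, and we give its exact value in terms of base-$p$ digits. The refutations come from the cohomology of the additive group. The matching designs come from a vanishing theorem for the general linear group, and they lift to $\Z_{(p)}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m>n\ge1$ and a field $F$. The (functional) \emph{pigeonhole principle} $\PHP^m_n$ is the list of polynomials
\[
\sum_{j=1}^n x_{ij}-1,\qquad x_{ij}x_{i'j}\ \ (i\ne i'),\qquad x_{ij}x_{ij'}\ \ (j\ne j'),\qquad x_{ij}^2-x_{ij},
\]
where $i,i'\in[m]$ are pigeons and $j,j'\in[n]$ are holes. These polynomials $f_\alpha$ have no common zero, so there is an identity $\sum g_\alpha f_\alpha=1$ over $F$, called a \emph{refutation}. The \emph{Nullstellensatz degree} is the least possible value of $\max\deg(g_\alpha f_\alpha)$.

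This measure of proof complexity was introduced by Beame--Impagliazzo--Kraj\'\i\v cek--Pitassi--Pudl\'ak \cite{BIKPP96}. For the pigeonhole principle, Beame--Cook--Edmonds--Impagliazzo--Pitassi \cite{BCEIP98} proved a lower bound of order $\sqrt n$. Razborov \cite{Raz98} raised the bound to $n/2+1$ over every field, even for the stronger polynomial calculus, and Impagliazzo--Pudl\'ak--Sgall \cite{IPS99} simplified his proof. The upper bound $n+1$ is elementary, and it is well known to be attained in characteristic zero. In positive characteristic, to our knowledge, the factor of two between these bounds has remained open.

We close this gap. Given a prime $p$ and a number $d=\sum_i d_ip^i$ written in base $p$, set
\[
h_p(d)=d_0+\sum_{\substack{i\ge1\\ d_i\neq0}}\big(2d_i(p^i-1)+1\big).
\]

\begin{athm}\label{thm:degree}
Let $m>n\ge 1$. Over a field of characteristic $p$, the Nullstellensatz degree of $\PHP^m_n$ is the least $d$ such that $h_p(d)>n$. Over a field of characteristic zero it is $n+1$.
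\end{athm}

We may write $h_p(d)=2d-\sigma_p(d)$, where $\sigma_p(d)=d_0+\sum_{i\ge1}\max(2d_i-1,0)$ is a weighted digit sum. The degree $D$ in characteristic $p$ therefore satisfies
\[
\frac n2+1\ \le\ D\ \le\ \frac n2+1+\Big(p-\frac32\Big)(1+\log_pn).
\]
In particular, Razborov's bound is asymptotically sharp in every fixed positive characteristic, already for Nullstellensatz refutations.

\subsection{Designs}

Lower bounds on the degree are certified by dual objects called designs; see \cite{Bus98}.

\begin{defn}\label{defn:design}
Let $A$ be a commutative ring. A \emph{$d$-design from $m$ to $n$} over $A$ assigns an element $\Lambda(\pi)\in A$ to each partial injection $\pi$ from $[m]$ to $[n]$ of size $|\pi|\le d$, so that $\Lambda(\emptyset)=1$ and
\begin{equation}\label{eq:design}
\Lambda(\pi)=\sum_{j\notin\im\pi}\Lambda\big(\pi\cup\{i\mapsto j\}\big)
\end{equation}
whenever $|\pi|<d$ and $i$ is outside the domain of $\pi$. We call the pair $(d,n)$ \emph{feasible} over $A$ if there is such a design for every $m$.
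\end{defn}

Theorem \ref{thm:degree} follows from a classification of the feasible pairs, which also holds integrally.

\begin{athm}\label{thm:designs}
For a prime $p$, the following are equivalent:
\begin{enumerate}
\item $(d,n)$ is feasible over $\F_p$;
\item $(d,n)$ is feasible over $\Z_{(p)}$;
\item $n\ge h_p(d)$.
\end{enumerate}
Consequently, $(d,n)$ is feasible over $\Z$ if and only if $n\ge h_p(d)$ for every prime $p$.
\end{athm}

\begin{rem}
An integral design is the same as an augmentation-preserving chain map, from the $(d-1)$-skeleton of the simplex on $[m]$ to the complex of partial injections, that sends each face to a combination of injections defined on that face. Such chain maps are the homological obstruction to wait-free renaming of $d$ processes with $n$ names \cite{CHR14,AP26}. In this language, the case $n=2d-2$ of the last assertion of Theorem \ref{thm:designs} is the prime power dichotomy of Casta\~neda--Rajsbaum \cite{CR10,CR12}. Theorem \ref{thm:designs} decides the existence of a chain map for all $n$. We do not claim that these chain maps come from algorithms.
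\end{rem}

\subsection{Removing a hole}

The necessity of $n\ge h_p(d)$ has a short proof using differential forms. For sufficiency, a product construction reduces us to numbers $d=aq$ with a single nonzero digit, where $q>1$ is a power of $p$. The same construction, applied to $a$ blocks of $q$ pigeons, uses $a(2q-1)$ holes. This exceeds $h_p(d)$ by $a-1$. Most of the paper is spent on removing the extra holes, one at a time.

\begin{athm}\label{thm:step}
Let $d=aq$, where $q>1$ is a power of $p$ and $2\le a<p$. Let $d-2a+1\le r\le d-2$. If $(t,t+r+1)$ is feasible over $\F_p$ for every $t\le d$, then $(d,d+r)$ is feasible over $\Z_{(p)}$.
\end{athm}

To prove Theorem \ref{thm:step}, we view a design as a map between tensor powers that is equivariant for a parabolic subgroup. The obstruction to such a map lies in an $\Ext^1$ group. We pass to suitable summands of the source and the target, filter this group by $\Ext^1$ groups for a Borel subgroup of $\GL_2$, and show that all of these vanish.

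\subsection{Computing the degree}

The first values of $h_p$ are as follows.
\[
\begin{array}{c|cccccccccccc}
d&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
h_2(d)&1&3&4&7&8&10&11&15&16&18&19&22\\
h_3(d)&1&2&5&6&7&9&10&11&17&18&19&22\\
h_5(d)&1&2&3&4&9&10&11&12&13&17&18&19
\end{array}
\]

\begin{ex}
With $16$ holes, the degree is $10$ over $\F_2$, $9$ over $\F_3$, $10$ over $\F_5$, and $17$ over $\mathbb Q$. The entries $h_3(6)=9$ and $h_5(10)=17$ are the first in their rows that need Theorem \ref{thm:step}.
\end{ex}

\section{Notation and representation theory background}\label{sec:background}

Let $\kk=\overline{\F}_p$. Modules over algebraic groups are rational and, apart from coordinate rings and injective hulls, finite dimensional.

\textbf{Groups.} Let $W$ have basis $w_0,\dots,w_N$, where $N$ is larger than the degree $d$ under discussion. Put
\[
U=\langle w_1,\dots,w_N\rangle,\qquad U'=\langle w_2,\dots,w_N\rangle,\qquad E=\langle w_0,w_1\rangle.
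\]
We use the following subgroups of $G=\GL(W)$.
\begin{itemize}
\item $B$ is the group of upper triangular matrices, $B_2=B\cap\GL(E)$, and $\Ga\subset B_2$ consists of the maps $w_1\mapsto w_1+cw_0$.
\item $H=V\rtimes\GL(U)$ is the stabilizer of $w_0$, where $V\cong U^*$. The stabilizer $P$ of the line $\kk w_0$ is the direct product of $H$ and the scalars.
\item $H'\subset\GL(U)$ is the stabilizer of $w_1$, and $J$ is the transpose of $H'$. Thus $J$ is generated by $\GL(U')$ and the maps $w_1\mapsto w_1+u$ with $u\in U'$. It commutes with $\Ga$.
\item $P_2^+$ and $P_2^-$ are the stabilizers of $E$ and of $U'$. They have Levi factor $M=\GL(E)\times\GL(U')$, and $V_2$ is the unipotent radical of $P_2^+$.
\end{itemize}

\textbf{Gradings.} The scalars of $\GL(U)$ grade every $H$-module $Y=\bigoplus Y_t$ by \emph{degree}, and $Y_{\le t}$ is a submodule. We call $Y$ polynomial if each $Y_t$ is a polynomial $\GL(U)$-module. The grading by the scalars of $\GL(U')$ is called \emph{depth}. The cohomology of $V$ or $\Ga$ with graded coefficients is graded, with the coordinates of the group in degree one. Its part of degree $t$ depends only on the coefficients of degree $\le t$.

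\textbf{Good and tilting modules.} We write $\Delta(\lambda)$, $\nabla(\lambda)$ and $L(\lambda)$ for the Weyl, dual Weyl and simple modules of highest weight $\lambda$. For a partition $\kappa$ we also write $\Delta_\kappa$ and $\nabla_\kappa$. A module is \emph{good} if it is filtered by dual Weyl modules, and \emph{tilting} if its dual is good as well. The following facts can be found in \cite[Chapters II.4, II.5, II.A and II.E]{Jan03} and, for the third, in \cite{Gru23}.

\begin{enumerate}
\item[(F1)] We have $\Ext^{>0}(\Delta(\lambda),\nabla(\mu))=0$. Good modules are closed under tensor products, summands, and restriction to Levi subgroups. Tensor powers of the natural module are tilting. The coordinate rings of $V_2$ and of the unipotent radical of $J$ are good modules for $M$ and $\GL(U')$, respectively.
\item[(F2)] (Kempf vanishing.) Let $X$ be a good $G$-module. Then $\Ext^{>0}_B(\lambda,X)=0$ if $\lambda$ is dominant or if $\lambda_l=\lambda_{l+1}-1$ for some $l$. If $\Delta$ is a Weyl module of highest weight $\lambda$ for the Levi factor of a parabolic subgroup $P'\supseteq B$, then $\Ext^*_{P'}(\Delta,X)=\Ext^*_B(\lambda,X)$. The same holds for $\GL(U)$ and $\GL(E)$.
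\item[(F3)] A bounded complex $C$ of modules for a reductive group is an iterated extension of objects $\nabla(\lambda)[-i]$ for which $\Ext^i(\Delta(\lambda),C)\ne0$. The bounded derived category is the bounded homotopy category of tilting modules. Among the tilting complexes representing $C$ there is a \emph{minimal} one, which is a summand of all the others. For a good module, it is a left resolution.
\end{enumerate}

\subsection{Cohomology of the additive group}

\begin{thm}[{\cite[Theorem 4.1]{CPSK77}}]\label{thm:Ga}
For odd $p$, the ring $H^*(\Ga,\kk)$ is the tensor product of an exterior algebra on classes $\xi_i\in H^1(\Ga,\kk)_{p^i}$ for $i\ge0$ and a polynomial algebra on classes $\eta_i\in H^2(\Ga,\kk)_{p^i}$ for $i\ge1$. For $p=2$, it is a polynomial algebra on the $\xi_i$.
\end{thm}

\begin{lem}\label{lem:cube}
We have $H^{>0}(\Ga,E^{\otimes k})_y=0$ if $2y\le k$, and $H^0(\Ga,E^{\otimes k})_y=0$ if $2y>k$.
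\end{lem}

\begin{proof}
These groups are $\Ext^*_{B_2}((k-y,y),E^{\otimes k})$. The first claim is (F2). The second holds because highest weight vectors have dominant weights.
\end{proof}

\section{Designs as maps of $\FI^\op$-modules}

In this section, we collect the elementary operations on designs and translate designs into equivariant maps. The equations \eqref{eq:design} are linear with integer coefficients, so their solvability over a field depends only on the characteristic.

\begin{lem}\label{lem:duality}
Over a field, $\PHP^m_n$ has no refutation of degree $\le d$ if and only if there is a $d$-design from $m$ to $n$.
\end{lem}

\begin{proof}
There is no refutation exactly when some linear form on the polynomials of degree $\le d$ sends $1$ to $1$ and kills the multiples of the $f_\alpha$ of degree $\le d$. A form kills the multiples of the quadratic $f_\alpha$ exactly when its value on a monomial depends only on the set of variables that occur, and is zero unless this set is a partial injection $\pi$. The condition for $x_\pi(\sum_jx_{ij}-1)$ is then automatic if $i$ is in the domain of $\pi$, and is \eqref{eq:design} otherwise.
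\end{proof}

\subsection{The number of pigeons}

Let $\FI(t,n)$ be the set of injections $[t]\to[n]$. Precomposition makes $A\FI(-,n)$ a module over $\FI^\op_{\le d}$, the opposite of the category of sets of size $\le d$ and injections. The formula
\[
f\longmapsto\sum_{g\in\FI(t,n)}\Lambda(g\circ f^{-1})\,g,\qquad f\in\FI(t,m),
\]
identifies the $d$-designs from $m$ to $n$ with the maps of $\FI^\op_{\le d}$-modules $A\FI(-,m)\to A\FI(-,n)$ that are the identity in degree zero. In particular, designs can be composed. Clearly we can also discard pigeons and add unused holes.

\begin{lem}\label{lem:pigeons}
If there is a $d$-design from $m$ to $n$ for one $m>n$, then $(d,n)$ is feasible.
\end{lem}

\begin{proof}
We may assume $m=n+1$. A design from $k+1$ to $k$ gives one from $k+2$ to $k+1$, in which the new pigeon always takes the new hole. Composing these designs proves the claim.
\end{proof}

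We use the following consequence of the Catalan basis of Patzt--Wiltshire-Gordon.

\begin{thm}[{\cite[Section 4]{PW19}}]\label{thm:catalan}
There are $\FI^\op$-modules $\Xi(\ell)$, with $\Xi(0)_0=\Z$ and $\Xi(\ell)_0=0$ for $\ell>0$, such that for $n\ge2d-1$ the restriction of $\Z\FI(-,n)$ to $\FI^\op_{\le d}$ is a direct sum of restrictions of the $\Xi(\ell)$ in which $\Xi(0)$ occurs once.
\end{thm}

\begin{prop}\label{prop:base}
If $n\ge2d-1$, then $(d,n)$ is feasible over $\Z$. If $n\ge d$, then $(d,n)$ is feasible over $\Z[1/n!]$.
\end{prop}

\begin{proof}
For the first claim, let $m>n$, project $\Z\FI(-,m)$ onto $\Xi(0)$, and include $\Xi(0)$ into $\Z\FI(-,n)$. This is $\pm1$ in degree zero. For the second, take $\Lambda(\pi)=(n-|\pi|)!/n!$.
\end{proof}

\subsection{Conditioning and products}

\begin{lem}\label{lem:condition}
If $d\ge1$ and $(d,n)$ is feasible over a field, then $n\ge1$ and $(d-1,n-1)$ is feasible.
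\end{lem}

\begin{proof}
By \eqref{eq:design}, there is a hole $j$ with $c=\Lambda(\{m\mapsto j\})\neq0$. Then $\pi\mapsto c^{-1}\Lambda(\pi\cup\{m\mapsto j\})$ is a $(d-1)$-design on the other pigeons and holes.
\end{proof}

\begin{lem}\label{lem:product}
If $(d',n')$ and $(d'',n'')$ are feasible over $A$, and $\binom{d'+d''}{d'}$ is a unit in $A$, then $(d'+d'',n'+n'')$ is feasible over $A$.
\end{lem}

\begin{proof}
Take designs $\Lambda'$ and $\Lambda''$ with the same pigeons and disjoint sets of holes, and let $d=d'+d''$. Split a partial injection as $\pi=\pi'\cup\pi''$ according to the holes it uses. Set
\[
\Lambda(\pi)=\binom d{d'}^{-1}\binom{d-|\pi|}{d'-|\pi'|}\Lambda'(\pi')\Lambda''(\pi'')
\]
if $|\pi'|\le d'$ and $|\pi''|\le d''$, and $\Lambda(\pi)=0$ otherwise. Then \eqref{eq:design} follows from Pascal's rule.
\end{proof}

\subsection{Tensor powers}

For a vector space or a complex $C$ over $\kk$, we have
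\begin{equation}\label{eq:tensor}
(\kk\oplus C)^{\otimes n}=\bigoplus_t\kk\FI(t,n)\otimes_{\SG_t}C^{\otimes t}.
\end{equation}
A $d$-design therefore induces a map $(\kk\oplus C)^{\otimes m}_{\le d}\to(\kk\oplus C)^{\otimes n}_{\le d}$, natural in $C$. A map $v\colon C\to\kk$ defines the \emph{translation} $u\mapsto u+v(u)$ of $\kk\oplus C$. It acts on $f\otimes u_1\otimes\dots\otimes u_t$ by applying $v$ to each subset of the factors, restricting $f$ to the remaining ones, and summing. Hence the map induced by a design commutes with translations.

\begin{lem}\label{lem:equivariant}
There is a $d$-design from $m$ to $n$ over $\kk$ if and only if there is an $H$-map $W^{\otimes m}_{\le d}\to W^{\otimes n}$ that sends $w_0^{\otimes m}$ to $w_0^{\otimes n}$. The same holds for the group scheme $H$ over any commutative ring.
\end{lem}

\begin{proof}
For one direction, take $C=U$ in \eqref{eq:tensor}. Conversely, $\kk\FI(t,n)$ is the weight space of $W^{\otimes n}$ of weight $(1^t)$ for $\GL(U)$. Permutations of $w_1,\dots,w_t$ induce the action of $\SG_t$, and the coefficient of $c$ in the action of $w_t\mapsto w_t+cw_0$ induces restriction to $[t-1]$. So an $H$-map restricts to a map of $\FI^\op_{\le d}$-modules.
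\end{proof}

\section{Refutations via the de Rham complex}

\begin{prop}\label{prop:necessary}
If $(d,n)$ is feasible over $\F_p$, then $n\ge h_p(d)$.
\end{prop}

\begin{proof}
Since $h_p(d)=h_p(d-d_0)+d_0$, Lemma \ref{lem:condition} lets us assume that $d_0=0$. Put $\sigma=\sigma_p(d)$. By Theorem \ref{thm:Ga}, the product of the classes $\xi_i\eta_i^{d_i-1}$ over the nonzero digits of $d$ is a nonzero element of $H^\sigma(\Ga,\kk)_d$. (For $p=2$, no $\eta_i$ occurs.)

Let $C$ be the acyclic complex $\kk z\to\kk\,dz$ in cohomological degrees $0$ and $1$. Then $\Omega_n=(\kk\oplus C)^{\otimes n}$ is the complex of multi-affine differential forms in $n$ variables. It is graded by \eqref{eq:tensor}, and $\Ga$ acts on it by $z\mapsto z+c$. The inclusion of the constants $\kk\to\Omega_n$ is a quasi-isomorphism, so the inclusion of the invariants gives a map
\[
\epsilon_n\colon H^\sigma\big(\Omega_n^{\Ga}\big)_d\longrightarrow H^\sigma(\Ga,\kk)_d.
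\]
The module of $j$-forms $\Omega^j_n$ is a sum of copies of $E^{\otimes(n-j)}$, with degrees raised by $j$.

Take $m\ge2d$. By Lemma \ref{lem:cube}, $H^{>0}(\Ga,\Omega_m^j)_d=0$ for all $j$, so $\epsilon_m$ is an isomorphism. A $d$-design from $m$ to $n$ induces a $\Ga$-equivariant chain map $(\Omega_m)_{\le d}\to(\Omega_n)_{\le d}$ that is the identity on the constants. Thus $\epsilon_m$ factors through $\epsilon_n$, and $\Omega_n^\sigma$ has a nonzero invariant of degree $d$. Lemma \ref{lem:cube} now gives $2(d-\sigma)\le n-\sigma$.
\end{proof}

\section{A vanishing theorem}

The goal of this section is Theorem \ref{thm:vanishing}. The first three subsections are general, and the last two treat the target and the source of the map that we want to construct.

\subsection{A range for parabolic cohomology}

The following bound is an analogue of the bounds on local cohomology of $\FI$-modules in \cite{LR18,CMNR18}.

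\begin{lem}\label{lem:range}
Let $\kappa$ be a partition of $j$, and let $i\ge1$. Suppose that one of the following groups is nonzero:
\begin{enumerate}
\item $\Ext^i_H(\Delta_\kappa,X)$, for a good polynomial $G$-module $X$ of degree $k$;
\item $\Ext^i_{H'}(\Delta_\kappa,X)$, for a good polynomial $\GL(U)$-module $X$ of degree $k$;
\item $\Ext^i_J(X,\nabla_\kappa)$, for a tilting polynomial $\GL(U)$-module $X$ of degree $k$.
\end{enumerate}
Here $\Delta_\kappa$ and $\nabla_\kappa$ are inflated from $\GL(U)$ in the first case and from $\GL(U')$ in the others. Then $k-j<\kappa_1-1$ and $k\le2j-2i$.
\end{lem}

\begin{proof}
The second case is the first in smaller rank, and the third follows from the second by duality and transposition. In the first case, the group is $\Ext^i_B((k-j,\kappa),X)$. So (F2) gives $k-j<\kappa_1-1$. Hence $k\le2j-2$, which settles $i=1$.

For $i\ge2$, we use induction on $i$ and downward induction on $k$. Assume that $k>2j-2i$. The sequence $0\to X\to W\otimes X\to U\otimes X\to0$ of $H$-modules gives an exact sequence
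\[
\Ext_H^{i-1}(U^*\otimes\Delta_\kappa,X)\longrightarrow\Ext^i_H(\Delta_\kappa,X)\longrightarrow\Ext^i_H(\Delta_\kappa,W\otimes X).
\]
The last term vanishes because $W\otimes X$ is good of degree $k+1$. The module $U^*\otimes\Delta_\kappa$ is filtered by Weyl modules of degree $j-1$. The polynomial ones contribute nothing to the first term, by induction on $i$. The others have no $\Ext$ groups into polynomial $\GL(U)$-modules, and $H^*(V,X)$ is polynomial. So the first term vanishes too.
\end{proof}

\subsection{Reduction to $\GL_2$}

Let $R$ be a good polynomial $G$-module of degree $n$. Let $Y$ be a polynomial $H$-module such that each $Y_t$ is tilting. We extend $Y$ to a $P$-module by letting the scalars act through their $n$-th power. For a partition $\kappa$ of $j$, define
\[
R^{[\kappa]}=\Hom_{\GL(U')}(\Delta_\kappa,R^{V_2}),\qquad Y_{[\kappa]}=\Hom_J(Y,\nabla_\kappa)^*.
\]
The first is a $\GL(E)$-module. The second is a $B_2$-module, since $K=P\cap P_2^-$ equals $J\rtimes B_2$. The part of $Y_{[\kappa]}$ coming from $Y_t$ has weight $(n-t,t-j)$, and is zero if $t<j$.

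\begin{prop}\label{prop:layers}
The modules $R^{[\kappa]}$ are good. If $\Ext^1_{B_2}(Y_{[\kappa]},R^{[\kappa]})=0$ for all $\kappa$, then $\Ext^1_H(Y,R)=0$.
\end{prop}

\begin{proof}
Let $\nu=(\nu_0,\nu_1,\kappa)$ be a partition and $\nabla_M(\nu)=\nabla(\nu_0,\nu_1)\boxtimes\nabla_\kappa$. Then $\nabla(\nu)=\ind_{P_2^-}^G\nabla_M(\nu)$, and the higher derived inductions vanish. The module $\nabla(\nu)$ lies in depths $\ge|\kappa|$, and its part of depth $|\kappa|$ is $\nabla(\nu)^{V_2}\cong\nabla_M(\nu)$; see \cite[II.2.11, II.5.21]{Jan03}.

Order a good filtration of $R$ with the smaller weights at the bottom, so that the factors with $|\kappa|\ge j$ form a submodule $R^{\ge j}$. Let $Q_j$ be its part of depth $j$. By the previous paragraph, $Q_j$ is the part of $R^{V_2}$ of depth $j$, and it is filtered by the corresponding $\nabla_M(\nu)$. The natural map
\[
R^{\ge j}/R^{\ge j+1}\longrightarrow\ind_{P_2^-}^GQ_j
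\]
is an isomorphism, as it is one on each factor. Grouping the factors by $\kappa$ filters $Q_j$ by the modules $R^{[\kappa]}\boxtimes\nabla_\kappa$. It also shows that $R^{[\kappa]}$ is good, and that both entries of each of its weights are at least $\kappa_1$.

The variety $G/P_2^-$ parametrizes subspaces of $W$ of codimension two. Those that do not contain $w_0$ form an open orbit $P/K$, whose complement has codimension two. Sections of vector bundles extend across this complement, so $\ind_{P_2^-}^GQ_j=\ind_K^PQ_j$ as $P$-modules. The spectral sequence for induction embeds $\Ext^1_P(Y,\ind_K^PQ_j)$ in $\Ext^1_K(Y,Q_j)$. Since $\Ext^1_H(Y,R)=\Ext^1_P(Y,R)$, it suffices to show that the middle term vanishes in the inflation--restriction sequence
\[
\Ext^1_{B_2}(Y_{[\kappa]},R^{[\kappa]})\longrightarrow\Ext^1_K(Y,R^{[\kappa]}\boxtimes\nabla_\kappa)\longrightarrow\Hom_{B_2}\big(\Ext^1_J(Y,\nabla_\kappa)^*,R^{[\kappa]}\big).
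\]
The first term is zero by assumption. By Lemma \ref{lem:range}, the weights $(n-t,t-j)$ of $\Ext^1_J(Y,\nabla_\kappa)^*$ have $t-j<\kappa_1$. They do not occur in $R^{[\kappa]}$, so the last term is zero.
\end{proof}

\subsection{Strong modules for $\GL_2$}

Fix $q=p^e$. In this subsection, all modules are $\GL(E)$-modules unless we say otherwise. We suppress powers of the determinant, so that $\nabla(b)$ denotes any twist of $\Sym^bE$. Let $\St=\nabla(q-1)=L(q-1)$ be the Steinberg module, and let $X^{(e)}$ denote the $e$-th Frobenius twist. Recall from \cite[II.3.19]{Jan03} that
\begin{equation}\label{eq:AH}
\St\otimes\nabla(b-1)^{(e)}\cong\nabla(bq-1).
\end{equation}
Hence $\St\otimes X^{(e)}$ is good if $X$ is good, and tilting if $X$ is tilting.

\begin{defn}
A module is \emph{strong} if it is a summand of a direct sum of modules $\St\otimes X^{(e)}\otimes X'$ with $X$ and $X'$ good. For $c\in\Z$, a bounded complex is \emph{$c$-strong} if the terms of its minimal tilting complex in homological degrees $<c$ are strong.
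\end{defn}

By (F3), the $c$-strong complexes are closed under extensions and summands, and good modules are $0$-strong. If $C$ is $c$-strong, then $C[i]$ is $(c+i)$-strong.

\begin{lem}\label{lem:strong}
Let $S$ be a strong module.
\begin{enumerate}
\item If $b<pq$, then $S\otimes\Delta(b)$ is good.
\item The module $S$ is $c$-strong for every $c$.
\item If $c\ge0$ and $v>cq$, then $\nabla(v-1)$ is $c$-strong.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It is enough to show that $\St\otimes X^{(e)}\otimes L(b)$ is good for $X$ good and $b<pq$. We use induction on $e$. If $e=0$, then $L(b)=\nabla(b)$. Otherwise write $b=b_0+pb'$ with $0\le b_0<p$. By Steinberg's tensor product theorem, our module is
\[
\nabla(b_0)\otimes\nabla(p-1)\otimes\big(\nabla(q/p-1)\otimes X^{(e-1)}\otimes L(b')\big)^{(1)}.
\]
The module in parentheses is good by induction. Now use \eqref{eq:AH} with $e=1$.

(2) Left resolutions of $X$ and $X'$ by tilting modules give a resolution of $\St\otimes X^{(e)}\otimes X'$ by strong tilting modules.

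(3) Let $c\ge1$, and write $v=bq+u$ with $b\ge c$ and $0\le u<q$. The module $\nabla(bq-1)\otimes\nabla(u)$ is strong by \eqref{eq:AH}. It maps onto $\nabla(v-1)$, and the kernel is filtered by modules $\nabla(v'-1)$ with $v'\ge bq-u>(c-1)q$. By induction the kernel is $(c-1)$-strong, and the claim follows from (2).
\end{proof}

\begin{prop}\label{prop:rankone}
Let $r,\delta\ge0$ with $r+2+\delta<pq$. Let $D$ be a $B_2$-module whose weights $(x,y)$ satisfy
\begin{equation}\label{eq:weights}
x+y=2r+2+\delta,\qquad x\ge r,\qquad y\ge0.
\end{equation}
Assume that the weights of $D^{\Ga}$ have $y\le r+1$. Then $\Ext^1_{B_2}(D,Q)=0$ for every good module $Q$ that is $(\lfloor\delta/2\rfloor+1)$-strong.
\end{prop}

\begin{proof}
Let $\lambda=(x,y)$ satisfy \eqref{eq:weights}, let $X$ be good, and let $l\ge0$. If $x-y\ge-1$, then $\Ext^{l+1}_{B_2}(\lambda,X)=0$ by (F2). Otherwise $x-y=-b-2$ with $0\le b\le\delta$, and Serre duality on $\mathbb P^1$ gives
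\[
\Ext^{l+1}_{B_2}(\lambda,X)\cong\Ext^l_{\GL(E)}(\nabla(b),X)\cong H^l(\GL(E),\Delta(b)\otimes X).
\]
This group vanishes if $l>\delta/2$, because $\nabla(b)$ has a left resolution of length at most $b/2$ by tilting modules. By Lemma \ref{lem:strong}(1), it also vanishes if $l\ge1$ and $X$ is strong. By d\'evissage, both statements hold with $\lambda$ replaced by any $B_2$-module whose weights satisfy \eqref{eq:weights}.

Next we show that $\Ext^1_{B_2}(D,X)=0$ for strong $X$. In the injective hull of the weight $(x,y)$, the weights with first entry at least $r$ span the submodule
\[
I(x,y)=\Sym^{x-r}E\otimes(r,y).
\]
Thus $D$ embeds in a direct sum $I$ of modules $I(x,y)$, where $(x,y)$ runs over the weights of $D^{\Ga}$. We have seen that $\Ext^2_{B_2}(I/D,X)=0$, so it suffices to consider
\[
\Ext^1_{B_2}(I(x,y),X)=\Ext^1_{B_2}\big((r,y),\Delta(x-r)\otimes X\big).
\]
Here $\Delta(x-r)\otimes X$ is good, since $x-r\le r+2+\delta<pq$. As $y\le r+1$, the group vanishes by (F2).

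Finally, let $X_\bullet\to Q$ be the minimal tilting resolution. The group $\Ext^1_{B_2}(D,Q)$ is filtered by subquotients of the groups $\Ext^{l+1}_{B_2}(D,X_l)$ for $l\ge0$. They all vanish, because $X_l$ is strong for $l\le\delta/2$.
\end{proof}

\subsection{The target}

For the rest of this section, assume the hypotheses of Theorem \ref{thm:step}, and put
\[
n=d+r,\qquad s=d-r.
\]
Then $2\le s\le2a-1$ and $n=2aq-s$. Since $2\le a<p$, either $q\ge5$, or else $q=3$, $a=2$ and $s\le3$. Given $j\le s-2$, we always write $\delta=s-2-j$, so that $n-j=2r+2+\delta$. The target and the source both depend on the following estimate.

\begin{lem}\label{lem:numerics}
If $0\le j\le s-2$, then $n\ge4j$. If moreover $1\le i\le j$, then
\[
(i+2+\delta/2)\,q<n-3j+4i+1.
\]
\end{lem}

\begin{proof}
We have $n\ge2a(q-1)+1$ and $j\le2a-3$, which gives the first claim. In the second, the right side minus the left side equals
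\[
(2a-s)q-1+(j-i)(q-4)+\delta(q/2-1).
\]
This is positive if $q\ge5$. If $q=3$, then $i=j=1$, and it is again positive.
\end{proof}

Let $Z$ be the indecomposable summand of the $G$-module $W^{\otimes(q-1)}$ that contains $w_0^{\otimes(q-1)}$. Its part of depth zero is the indecomposable tilting $\GL(E)$-module of the same highest weight \cite[Proposition 1.5]{Don93}, which is $\St$. Since $n\ge(s-1)(q-1)$, we may define
\[
R=Z^{\otimes(s-1)}\otimes W^{\otimes(n-(s-1)(q-1))}.
\]
This is a summand of $W^{\otimes n}$ containing $w_0^{\otimes n}$.

\begin{prop}\label{prop:target}
If $\kappa$ is a partition of $j\le s-2$, then $R^{[\kappa]}$ is $(\lfloor\delta/2\rfloor+1)$-strong.
\end{prop}

\begin{proof}
Apply $\Hom_{\GL(U')}(\Delta_\kappa,-)$ to the normalized Hochschild complex of $V_2$ with coefficients in $R$. The coordinates of $V_2$ have depth one, so the result is a bounded complex $C$ of $\GL(E)$-modules that involves only the parts of $R$ of depth $\le j$. In such a part, at least one of the $s-1$ factors $Z$ has depth zero. So the part is a sum of tensor products of $\St$ with good $M$-modules. It follows from (F1) that the terms of $C$ are strong. Moreover, $H^0(C)=R^{[\kappa]}$, and for $x\ge y$ we have
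\begin{equation}\label{eq:twostep}
\Ext^i_{\GL(E)}(\Delta(x,y),C)=\Ext^i_{P_2^+}(\Delta(x,y)\boxtimes\Delta_\kappa,R)=\Ext^i_B((x,y,\kappa),R).
\end{equation}

Suppose that this group is nonzero for some $i\ge1$. Then $x+y=n-j$, and $y<\kappa_1$ by (F2). Put $t=y+j$, so that $t<2j$ and $n\ge2t$. The group \eqref{eq:twostep} is computed over $B\cap\GL(U)$ from the part of degree $t$ of the Hochschild complex of $V$ with coefficients in $R$. In particular $t\ge0$. By Lemma \ref{lem:range}(1), $\Ext^{>0}_H(\Delta_\mu,R)=0$ for all partitions $\mu$ of $t$. So (F3) shows that this part is quasi-isomorphic to a good $\GL(U)$-module $X$ of degree $t$. Hence \eqref{eq:twostep} equals $\Ext^i_{H'}(\Delta_\kappa,X)$, and Lemma \ref{lem:range}(2) gives $0\le t\le2j-2i$. Therefore $i\le j$ and $y\le j-2i$. By Lemma \ref{lem:numerics},
\begin{equation}\label{eq:far}
x-y+1\ \ge\ n-3j+4i+1\ >\ (i+2+\lfloor\delta/2\rfloor)\,q.
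\end{equation}

Let $C'$ be the cone of $R^{[\kappa]}\to C$. Because $R^{[\kappa]}$ is good, $\Ext^i(\Delta(x,y),C')$ is zero for $i\le0$ and agrees with \eqref{eq:twostep} for $i\ge1$. By (F3), $C'[-1]$ is an iterated extension of objects $\nabla(x,y)[-i-1]$ satisfying \eqref{eq:far}. These are $(\lfloor\delta/2\rfloor+1)$-strong by Lemma \ref{lem:strong}(3), and so is $C$ by Lemma \ref{lem:strong}(2). The triangle $C'[-1]\to R^{[\kappa]}\to C$ finishes the proof.
\end{proof}

\subsection{The source}

Let $m=2d$. Decompose the $H$-module $W^{\otimes m}_{\le d}$ into indecomposables, and let $T$ be the summand with $T_0=\kk\,w_0^{\otimes m}$. Each $T_t$ is a tilting $\GL(U)$-module. Put $Y=T/T_0$. The next lemma is where the feasibility hypothesis of Theorem \ref{thm:step} is used.

\begin{lem}\label{lem:minimal}
Let $\mu$ be a weight of $\GL(U')$, and let $T^\mu$ be the corresponding weight space of $T$. Then $H^*(\Ga,T^\mu)_t=0$ for $r+1+|\mu|<t\le d$.
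\end{lem}

\begin{proof}
In degrees $\le d$, the graded $\Ga$-module $T^\mu$ is a summand of a sum of copies of $E^{\otimes(m-|\mu|)}$, with degrees raised by $|\mu|$. So its higher cohomology vanishes there by Lemma \ref{lem:cube}.

Since $(t,t+r+1)$ is feasible and $t+r+1\le m$, there are $H$-maps
\[
T_{\le t}\xrightarrow{\ \phi\ }W^{\otimes(t+r+1)}\longrightarrow W^{\otimes m}
\]
whose composite is the identity on $T_0$. Lemma \ref{lem:range}(1) gives $\Ext^1_H(T/T_{\le t},W^{\otimes m})=0$, so the composite extends to $T$. Projecting back to $T$, we obtain an endomorphism of $T$ that is not nilpotent. As $T$ is indecomposable, it is an automorphism. Hence $\phi$ is injective.

A vector of degree $t$ in $T^\mu$ is sent by $\phi$ to a vector of $\GL(E)$-weight $(r+1,t-|\mu|)$. This weight is not dominant, so the image is $\Ga$-invariant only if it is zero.
\end{proof}

\begin{prop}\label{prop:source}
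If $\kappa$ is a partition of $j\le s-2$, then the weights $(x,y)$ of $(Y_{[\kappa]})^{\Ga}$ have $y\le r+1$.
\end{prop}

\begin{proof}
We grade $Y_{[\kappa]}$ by the degree $t=y+j$ inherited from $Y$. We have to show that there are no invariants in degrees $r+1+j<t\le d$. Fix such a $t$.

If $j=0$, then $Y_{[\kappa]}=T^0/T_0$, where $T^0$ is the weight space for $\mu=0$. By Lemma \ref{lem:minimal}, its invariants of degree $t$ embed in $H^1(\Ga,\kk)_t$. This is zero by Theorem \ref{thm:Ga}, since $q\le aq-2a+2\le r+1<t<pq$.

Let $j\ge1$, so that $Y_{[\kappa]}=T_{[\kappa]}$. Consider the normalized Hochschild complex of the unipotent radical of $J$ with coefficients in $T^*\otimes\nabla_\kappa$. Its terms are good $\GL(U')$-modules. Take their invariants and dualize. We get a complex $C_\bullet$ of graded $\Ga$-modules, in homological degrees $0,\dots,j$, with
\[
H_i(C_\bullet)=\Ext^i_J(T,\nabla_\kappa)^*.
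\]
Each $C_i^*$ is a sum of spaces $\Hom_{\GL(U')}(T,X)$, where $X$ is good and of degree at most $j$. We may replace $X$ by its largest polynomial submodule, which is again good. Then $X$ has a finite injective resolution in the category of polynomial modules, and $\Hom_{\GL(U')}(T,-)$ keeps it exact by (F1). The injectives are summands of sums of modules $\bigotimes_l\Sym^{\mu_l}U'$, and
\[
\Hom_{\GL(U')}\Big(T,\bigotimes_l\Sym^{\mu_l}U'\Big)=(T^\mu)^*.
\]
So $C_i$ has a finite left resolution by summands of sums of weight spaces $T^\mu$ with $|\mu|\le j$. By Lemma \ref{lem:minimal}, the $\Ga$-hypercohomology of $C_\bullet$ vanishes in degree $t$.

In the hypercohomology spectral sequence, no differential arrives at $H^0(\Ga,H_0(C_\bullet))_t$, and the differentials leaving it land in subquotients of
\[
H^{i+1}(\Ga,H_i(C_\bullet))_t,\qquad1\le i\le j.
\]
It remains to show that these groups vanish. By Lemma \ref{lem:range}(3), $H_i(C_\bullet)$ lies in degrees between $0$ and $2j-2i$. If the group is nonzero, then $H^{i+1}(\Ga,\kk)_u\ne0$ for some $u$ with $t-(2j-2i)\le u\le t<pq$. Among the generators in Theorem \ref{thm:Ga} of degree less than $pq$, each one except $\xi_e$ has degree at most $q/2$ times its cohomological degree. The class $\xi_e$ has degree $q$ and squares to zero. Hence $u\le(i+2)q/2$. On the other hand, Lemma \ref{lem:numerics} implies
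\[
(i+2)q\le n-3j+4i-\delta=2(r+1-j+2i).
\]
Together these give $t\le2j-2i+u\le r+1+j$, a contradiction.
\end{proof}

\begin{thm}\label{thm:vanishing}
Under the hypotheses of Theorem \ref{thm:step}, we have $\Ext^1_H(T/T_0,R)=0$.
\end{thm}

\begin{proof}
We check the condition of Proposition \ref{prop:layers} for a partition $\kappa$ of $j$. The weights of $Y_{[\kappa]}$ are of the form $(x,y)=(n-t,t-j)$ with $j\le t\le d$. If $j\ge s-1$, then $x-y\ge j-s\ge-1$, and (F2) applies. If $j\le s-2$, then the weights satisfy \eqref{eq:weights} and $r+2+\delta=d-j<pq$. The other hypotheses of Proposition \ref{prop:rankone} are provided by Propositions \ref{prop:target} and \ref{prop:source}.
\end{proof}

\section{Proofs of Theorems \ref{thm:degree}, \ref{thm:designs} and \ref{thm:step}}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $\OO$ be the ring of Witt vectors of $\kk$, and regard $G$ and $H$ as group schemes over $\OO$. The $\Ext$ groups between polynomial lattices are finitely generated over $\OO$. For general linear groups this is \cite[II.B.5]{Jan03}, and it follows for $H$ because the Hochschild complex of $V$ has finite rank in each degree. By the long exact sequence for multiplication by $p$ and Nakayama's lemma, if $\Ext^1$ vanishes between the reductions of two lattices, then it vanishes between the lattices, and every homomorphism between the reductions lifts.

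We have $\Ext^1_H(W^{\otimes m}_{\le d},W^{\otimes m})=0$ over $\kk$ by Lemma \ref{lem:range}, and $\Ext^1_G(W^{\otimes n},W^{\otimes n})=0$ by (F1). So the endomorphisms of $W^{\otimes m}_{\le d}$ and of $W^{\otimes n}$ lift to $\OO$. As $\OO$ is complete, idempotents lift as well. Thus $T$ and $R$ lift to summands $\widetilde T$ and $\widetilde R$ over $\OO$.

Theorem \ref{thm:vanishing} now gives $\Ext^1_H(\widetilde T/\widetilde T_0,\widetilde R)=0$. Hence the map $\widetilde T_0\to\widetilde R$ sending $w_0^{\otimes m}$ to $w_0^{\otimes n}$ extends to $\widetilde T$. By Lemma \ref{lem:equivariant}, there is a $d$-design from $m$ to $n$ over $\OO$. Since $\OO$ is faithfully flat over $\Z_{(p)}$, the linear equations for a design can also be solved over $\Z_{(p)}$. Finally $m=2d>n$, so Lemma \ref{lem:pigeons} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:designs}]
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{prop:necessary}. We prove by induction on $d$ that $(d,h_p(d))$ is feasible over $\Z_{(p)}$.

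First observe that $h_p(d)-d=d-\sigma_p(d)$ is nondecreasing. Indeed, if $p\nmid d$, then $\sigma_p(d)=\sigma_p(d-1)+1$. If $p\mid d$, then in passing from $d-1$ to $d$ the last digit drops by $p-1\ge1$, and only one term of $\sigma_p$ grows, by at most $2$.

Suppose that $d$ has at least two nonzero digits, and let $d'=d_ip^i$ be one of its nonzero terms. Then $h_p(d)=h_p(d')+h_p(d-d')$, and $\binom d{d'}$ is prime to $p$ by Lucas' theorem. So we are done by Lemma \ref{lem:product}. If $d<p$, then $h_p(d)=d$, and if $d$ is a power of $p$, then $h_p(d)=2d-1$. Both cases are covered by Proposition \ref{prop:base}.

There remains $d=aq$, with $q>1$ a power of $p$ and $2\le a<p$. Here $h_p(d)=2d-2a+1$. We show that $(d,d+r)$ is feasible for $d-2a+1\le r\le d-1$, by downward induction on $r$. The case $r=d-1$ is Proposition \ref{prop:base}. For smaller $r$, the pair $(d,d+r+1)$ is feasible by the previous step. For $t<d$ we have $h_p(t)-t\le h_p(d)-d\le r$, so $(t,t+r+1)$ is feasible by the induction on $d$. Theorem \ref{thm:step} completes the step.

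For the last assertion, Lemma \ref{lem:pigeons} shows that feasibility is the solvability of one finite system of linear equations. Such a system is solvable over $\Z$ if and only if it is solvable over every $\Z_{(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By Lemmas \ref{lem:duality} and \ref{lem:pigeons}, the Nullstellensatz degree of $\PHP^m_n$ is the least $d$ for which $(d,n)$ is not feasible over the prime field. In characteristic $p$, apply Theorem \ref{thm:designs}. In characteristic zero, $(d,n)$ is feasible for $d\le n$ by Proposition \ref{prop:base}, and is not feasible for $d>n$ by Lemma \ref{lem:condition}.
\end{proof}

\end{document}
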